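\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{defin}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\tp}[1]{\,{}^t#1}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\kv}{{\mathcal V}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\Wp}{{W'}^{0}}
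\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\begin{document}

\title{Symmetric equations for mutations of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Moduli varieties of morphisms}

Let $\ke$, $\kf$ be coherent sheaves on a projective variety. Moduli varieties of
morphisms $\ke\to\kf$ are quotients of open subsets of $W=\Hom(\ke,\kf)$ by
$G=\Aut(\ke)^{op}\times\Aut(\kf)$. This group is usually not reductive, and the
construction of Dr\'ezet and Trautmann \cite{DT} gives quotients only for some
polarisations. To reach others, Dr\'ezet \cite{D} introduced the \emph{mutation},
which exchanges morphisms of the two types
\[
\ku_1\oplus\ku_2\lra(\Gamma\ot M)\oplus\kv_1,\qquad
\ku_1\oplus(\Gamma\ot N)\lra\kv_2\oplus\kv_1 ,
\]
where $\kv_2$ is the cokernel of $\ku_2\to\Gamma\ot\Hom(\ku_2,\Gamma)^*$.

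He encodes the first type in an \emph{abstract space of morphisms} $\Theta$, and
the second in another one, $D(\Theta)$. These come with vector spaces $W$, $W'$,
groups $G$, $G'$ acting on them, and invariant open subsets $W^0$, $\Wp$. The
main result of \cite{D} is the following (Theorems 4.7 and 4.11 there; the terms
are defined in Chapter 3).

\begin{maintheorem}
For every abstract space of morphisms $\Theta$, mutation induces a bijection
\[
D_\Theta:W^0/G\ \simeq\ \Wp/G'
\]
with inverse $D_{D(\Theta)}$. If the groups and their actions are algebraic, both
maps are strong quasi-isomorphisms.
\end{maintheorem}

The purpose of this article is to give a short proof of this theorem, over any
field and with no additional hypothesis.

\subsection{Motivation}

In \cite{D} the bijection rests on three computations (Propositions 4.4 to 4.6).
The second assertion then takes six further steps. Explicit local liftings of
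$D_\Theta$ are built from choices of complementary subspaces, and their behaviour
is calculated separately for five subgroups of $G$. The last step, that the two
quasi-morphisms are inverse to each other, is left to the reader. We know of no
other proof.

For reflections of quiver representations \cite{BGP}, where the groups are
reductive, the analogous statement is easy (see \cite{ACMR} and
\cite[Cor.~7.2]{Mc}). For quiver varieties, Lusztig \cite{L} and Maffei \cite{Ma}
describe a reflection by a variety of pairs, whose two members are tied together
by a short exact sequence. We borrow this point of view and show that it also
accounts for the unipotent parts of $G$ and $G'$.

\subsection{Mutations of morphisms}

After a change of sign, Dr\'ezet's formulas become a system of equations in which
$w\in W^0$ and $w'\in\Wp$ play identical roles. Moreover $G=K\rtimes S$ and
$G'=K'\rtimes S$ with the same group $S$, which preserves the system. The proof
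has three parts.
\begin{enumerate}
\item For fixed $w'$, the solutions $w$ form exactly one $K$-orbit. This is the
only computation.
\item By symmetry, for fixed $w$ the solutions $w'$ form exactly one $K'$-orbit.
So $W^0/K\simeq\Wp/K'$, and dividing by $S$ gives $D_\Theta$.
\item This argument holds over any local ring. Applied to the local rings of
varieties, it provides the local liftings and all the transition morphisms, and
none of them has to be calculated.
\end{enumerate}
The definitions and the formulas are Dr\'ezet's. Part (1) is a sharper form of
his Proposition 4.4, and the exchange of variables behind the symmetry occurs in
the proof of his Proposition 4.5. Our contribution is the observation that (1),
stated symmetrically and over local rings, replaces all the other calculations.
The proof uses no result of \cite{D} or of the other works cited.

\subsection{Plan of the following chapters}

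Chapter 2 shows the argument in the classical case. Chapter 3 recalls the
definitions and proves the theorem; the proof consists of Lemma \ref{key} and
Theorems \ref{orbits} and \ref{strong}. Chapter 4 gives two by-products, on
quotient stacks and on morphisms of sheaves, which the proof does not need.

\section{A simple example}

Let $E$, $M$, $N$ be vector spaces with $\dim E=\dim M+\dim N$, and consider the
exact sequences
\[
0\lra N\stackrel{i}{\lra}E\stackrel{p}{\lra}M\lra0 .
\]
For a given injection $i$ the possible $p$ form one $GL(M)$-orbit, and for a given
surjection $p$ the possible $i$ form one $GL(N)$-orbit. Hence, for any group $S$
acting linearly on $E$,
\[
\{\text{surjections }p\}/(GL(M)\times S)\ \simeq\
\{\text{injections }i\}/(GL(N)\times S).
\]
This is the castling transform of \cite{SK}. For $E=Q\ot P$ and $S=GL(P)$ it is
the correspondence between Kronecker modules recalled in \cite[Chap.~2]{D}. We
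shall treat the general case in the same way.

\section{Abstract mutations}

\subsection{Abstract spaces of morphisms}

\subsubsection{Notations}

Let $k$ be a field. Vector spaces are over $k$ and of finite dimension. We
identify $F\ot E$ with the space $L(E^*,F)$ of linear maps $E^*\to F$. The
contractions of \cite{D} then become compositions, and exchanging the two factors
becomes the transposition $f\mapsto\tp f$.

\subsubsection{General definition}

An \emph{abstract space of morphisms} $\Theta$ \cite[\S4.1]{D} consists first of
vector spaces $\kn_1$, $\kn_2$, $\km_1$, $\km_2$, $\ka_0$, $\kb_0$, $M$, with
$\dim M\leq\dim\kn_2$ (we allow equality), and of linear maps
\[
\rho_j:\kb_0\ot\kn_j\to\km_j\quad(j=1,2),\qquad
\nu:\kn_2\ot\ka_0\to\kn_1,\qquad
\mu:\km_2\ot\ka_0\to\km_1 .
\]
One requires that $\rho_2$ be surjective, that $\nu$ induce an inclusion
$\ka_0\subset\kn_2^*\ot\kn_1=L(\kn_1^*,\kn_2^*)$, and that
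$\mu\circ(\rho_2\ot I)=\rho_1\circ(I\ot\nu)$. The last condition reads
\begin{equation}\label{D}\tag{D}
\mu(\rho_2(u)\ot\alpha)=\rho_1(u\alpha)
\qquad\text{for }u\in L(\kn_2^*,\kb_0),\ \alpha\in\ka_0 .
\end{equation}

The data also include three groups acting linearly:
\begin{itemize}
\item $\bL$, on the left on $\km_1$, $\km_2$, $\kb_0$;
\item $\bR$, on the right on $\kn_1$, $\km_1$, $\ka_0$;
\item $\bB$, on the right on $\kn_2$, $\km_2$ and on the left on $\ka_0$.
\end{itemize}
Each contains an element $-1$ which acts on these spaces by change of sign. Put
\[
S=\bL\times\bB\times\bR .
\]
We turn right actions into left actions by taking inverses, and let a group act
trivially where no action has been given. The remaining axioms say that the seven
spaces become $S$-modules in this way, and that $\rho_1$, $\rho_2$, $\nu$, $\mu$
are $S$-equivariant.

The \emph{total space} $W$ of $\Theta$ is the space of matrices
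\[
w=\mat{\psi_1}{\psi_2}{\phi_1}{\phi_2},\qquad
\psi_j\in L(\kn_j^*,M),\quad\phi_j\in\km_j ,
\]
and $W^0\subset W$ is the open subset where $\psi_2$ is surjective.

\subsubsection{Associated groups}

Let $G_L$ and $G_R$ be the groups formed, under matrix multiplication, by the
\[
\mat{g}{0}{\beta}{\ell}\qquad\text{and}\qquad\mat{r}{0}{\alpha}{b}
\]
respectively, where $g\in GL(M)$, $\beta\in L(M,\kb_0)$, $\ell\in\bL$, $r\in\bR$,
$\alpha\in\ka_0$, $b\in\bB$. The group $G=G_R^{op}\times G_L$ acts on $W$ and
$W^0$ by matrix multiplication on the two sides. Explicitly,
\[
G=K\rtimes S ,
\]
where $(\ell,b,r)\in S$ is embedded as
$(\mathrm{diag}(r^{-1},b^{-1}),\mathrm{diag}(1,\ell))$ and acts through the
$S$-module structure of $W$, while the normal subgroup $K$, defined by $\ell=1$,
$b=1$, $r=1$, acts by
\begin{equation}\label{action}
(g,\beta,\alpha)\,w=
\mat{g(\psi_1+\psi_2\alpha)}{g\psi_2}
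{\phi_1+\mu(\phi_2\ot\alpha)+\rho_1\bigl(\beta(\psi_1+\psi_2\alpha)\bigr)}
{\ \phi_2+\rho_2(\beta\psi_2)} .
\end{equation}

\subsection{Mutation of an abstract space of morphisms}

Fix a vector space $N$ of dimension $\dim\kn_2-\dim M$, with trivial action of
$S$. In this chapter $u$ and $v$ always denote linear maps
\[
\kn_1^*\stackrel{v}{\lra}\kn_2^*\stackrel{u}{\lra}\kb_0 .
\]
The vector spaces of the mutation $D(\Theta)$ \cite[\S4.2]{D} are
\begin{gather*}
\kn_1'=\kb_0,\qquad\kn_2'=\kn_2^*,\qquad\kb_0'=\kn_1,\qquad\km_1'=\km_1,\qquad
M'=N^*,\\
\ka_0'=\{\tp u\ :\ \rho_2(u)=0\},\qquad\km_2'=L(\kn_1^*,\kn_2^*)/\ka_0 .
\end{gather*}
The map $\nu'$ is given by the inclusion $\ka_0'\subset L(\kb_0^*,\kn_2)$, and
the other maps by
\[
\rho_1'(\tp c)=\rho_1(c),\qquad
\rho_2'(\tp v)=v\bmod\ka_0,\qquad
\mu'(\rho_2'(\tp v)\ot\tp u)=\rho_1(uv).
\]
The map $\mu'$ is well defined because, by \eqref{D}, $\rho_1(uv)=0$ when
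$\rho_2(u)=0$ and $v\in\ka_0$. Its definition is the axiom \eqref{D} for
$D(\Theta)$.

These spaces are $S$-modules and these maps are equivariant. The groups of
$D(\Theta)$ are $\bL'=\bR^{op}$, $\bB'=\bB^{op}$, $\bR'=\bL^{op}$; their product
acts through its identification with $S$ by inversion. So the group acting on the
total space $W'$ of $D(\Theta)$ is
\[
G'=K'\rtimes S .
\]
Finally $\ker\rho_2'=\tp\ka_0$, and $\rho_2$ identifies
$L(\kn_2^*,\kb_0)/\tp\ka_0'$ with $\km_2$. A second mutation, with $M^*$ in the
role of $N$, therefore gives back $\Theta$.

\subsection{Mutation of morphisms}

\subsubsection{Definition}\label{mutation}

Let $A$ be a commutative local $k$-algebra. When we work over $A$, the vector
spaces above are tensored with $A$ and maps are $A$-linear, with no change of
notation. Thus $W^0(A)$ is the set of $w\in W\ot A$ with $\psi_2$ surjective.

\begin{defin}
We say that $w\in W^0(A)$ and $w'\in\Wp(A)$ are \emph{linked} if there exist $u$,
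$v$ over $A$ such that
\begin{equation}\label{link}
\begin{aligned}
\psi_2\tp\psi_2'&=0, &\qquad \psi_1&=\psi_2v, &\qquad \phi_2&=\rho_2(u),\\
\phi_1+\phi_1'&=\rho_1(uv), & \psi_1'&=\psi_2'\tp u, & \phi_2'&=\rho_2'(\tp v).
\end{aligned}
\end{equation}
\end{defin}

The system \eqref{link} is \emph{symmetric}: since
$\rho_1'(\tp v\tp u)=\rho_1(uv)$, it is unchanged when $(\Theta,w,w',u,v)$ is
replaced by $(D(\Theta),w',w,\tp v,\tp u)$. It is also \emph{$S$-invariant},
since it involves only compositions, transpositions and equivariant maps.

Dr\'ezet's mutation of $w\in W^0$ \cite[\S4.3.1]{D} depends on the choice of an
injection $i:N\to\kn_2^*$ with image $\ker\psi_2$, and of $u_0$, $v$ such that
$\rho_2(u_0)=-\phi_2$ and $\psi_2v=\psi_1$. It is
\[
z(w)=\mat{\tp(u_0i)}{\tp i}{\phi_1+\rho_1(u_0v)}{\ \rho_2'(\tp v)} .
\]
The element $-1\in\bR'$ changes the sign of the first column, and the resulting
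matrix $w'$ satisfies \eqref{link} with $u=-u_0$. So, whatever the choices,
\emph{the $G'$-orbit of $z(w)$ contains a point linked to $w$}.

\subsubsection{Properties}

\begin{lemma}\label{key}
The points of $W^0(A)$ linked to a given $w'\in\Wp(A)$ form exactly one
$K(A)$-orbit. The points of $\Wp(A)$ linked to a given $w\in W^0(A)$ form exactly
one $K'(A)$-orbit.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. Put
$i=\tp\psi_2':N\to\kn_2^*$. By \eqref{link}, the points linked to $w'$ are the
matrices
\[
w(p,u,v)=\mat{pv}{p}{\rho_1(uv)-\phi_1'}{\ \rho_2(u)},
\]
where $p:\kn_2^*\to M$, $u$ and $v$ satisfy three independent conditions:
\[
p\text{ is surjective and }pi=0,\qquad ui=\tp\psi_1',\qquad
v\bmod\ka_0=\phi_2' .
\]
As $\psi_2'$ is surjective, $i$ is a split injection. Its cokernel is projective
of rank $\dim M$, hence free since $A$ is local. So each condition has a solution.

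Fix one solution $(p,u,v)$. A surjection between free modules of the same finite
rank is bijective, so the first condition says that $p$ induces an isomorphism
$\coker i\simeq M$. In particular the maps $\kn_2^*\to\kb_0$ vanishing on
$i(N)$ are the $\beta p$. The solutions are therefore exactly the triples
$(gp,\,u+\beta p,\,v+\alpha)$ with $(g,\beta,\alpha)\in K(A)$. It remains to see
that
\begin{equation}\label{identity}
w(gp,\,u+\beta p,\,v+\alpha)=(g,\beta,\alpha)\,w(p,u,v).
\end{equation}
Compare with \eqref{action}. Three of the entries agree at once, and the lower
left ones agree because, by \eqref{D},
\[
\rho_1\bigl((u+\beta p)(v+\alpha)\bigr)
=\rho_1(uv)+\mu(\rho_2(u)\ot\alpha)+\rho_1\bigl(\beta(pv+p\alpha)\bigr).\qedhere
\]
\end{proof}

\subsection{Isomorphism theorems}

\subsubsection{Correspondence between the sets of orbits}

In the next statement, either $\bL$, $\bB$, $\bR$ are arbitrary groups and $A=k$,
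or they are algebraic groups acting algebraically and $A$ is any local
$k$-algebra.

\begin{theorem}\label{orbits}
There is a unique bijection
\[
D_A:W^0(A)/G(A)\ \simeq\ \Wp(A)/G'(A)
\]
which sends the orbit of $w$ to that of $w'$ whenever $w$ and $w'$ are linked.
For $A=k$ it is the map $D_\Theta:Gw\mapsto G'z(w)$, and its inverse is
$D_{D(\Theta)}$.
\end{theorem}

\begin{proof}
By Lemma \ref{key}, being linked depends only on the $K(A)$-orbit of $w$ and the
$K'(A)$-orbit of $w'$, and defines a bijection
$W^0(A)/K(A)\simeq\Wp(A)/K'(A)$. This bijection is $S(A)$-equivariant, because
\eqref{link} is $S$-invariant. Dividing by $S(A)$ gives $D_A$. The last assertion
follows from the end of \S\ref{mutation}, applied to $\Theta$ and to $D(\Theta)$.
\end{proof}

A homomorphism of $k$-algebras preserves the equations \eqref{link}, so $D_A$ is
functorial in $A$.

\subsubsection{Strong quasi-isomorphisms}

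We recall the definitions of \cite[\S2.2]{D2} and \cite[\S4.4.2]{D}. Varieties
and morphisms are over $k$. (If $k$ is not algebraically closed, sets of orbits
here are those of $\bar k$-points, and $g$ in (i) below is a $k$-point.)

Let an algebraic group $G$ act on a variety $X$. For two morphisms $f,h:T\to X$,
write $f\sim h$ if each point of $T$ has a Zariski neighbourhood $V$ on which
$h=\gamma\cdot f$ for some morphism $\gamma:V\to G$. This is an equivalence
relation, local on $T$. A germ at $t\in T$ of a morphism to a variety is the same
thing as a point of that variety with values in $\ko_{T,t}$. So \emph{$f\sim h$
if and only if, for all $t$, the germs $f_t$, $h_t$ lie in the same
$G(\ko_{T,t})$-orbit.} We write $\iota_U$ for the inclusion of an open subset $U$.

\begin{defin}
Let $G$, $G'$ act on $X$, $X'$. A \emph{strong quasi-morphism} from $X$ to $X'$
is a map $X/G\to X'/G'$ together with a family $\Lambda$ of morphisms
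$\lambda:U\to X'$ lifting it, whose domains form an open cover of $X$, such that:
\begin{enumerate}
\item[(i)] if $\lambda:U\to X'$ is in $\Lambda$ and $g\in G$, then the morphism
$x\mapsto\lambda(g^{-1}x)$ on $gU$ is in $\Lambda$;
\item[(ii)] any $\lambda_1,\lambda_2\in\Lambda$ satisfy $\lambda_1\sim\lambda_2$
on the intersection of their domains;
\item[(iii)] if $\lambda:U\to X'$ is in $\Lambda$ and $x\in U$, there are a
neighbourhood $V$ of $(e,x)$ in $G\times U$ and a morphism $\gamma:V\to G'$ with
$\gamma(e,x)=e$, such that $gy\in U$ and $\lambda(gy)=\gamma(g,y)\lambda(y)$ for
$(g,y)\in V$.
\end{enumerate}
\end{defin}

A \emph{chart} is a local lifting $f$ which satisfies (iii) and is such that
$f\sim\lambda$ on the common domain for all $\lambda\in\Lambda$. Two strong
quasi-morphisms are \emph{equivalent} if they have the same charts. The
composition of two strong quasi-morphisms is given by the morphisms
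$\lambda'\circ\lambda$, and the identity by the translations $x\mapsto g^{-1}x$.
A \emph{strong quasi-isomorphism} is a strong quasi-morphism which has a
two-sided inverse up to equivalence.

\subsubsection{The strong isomorphism theorem}

\begin{theorem}\label{strong}
If $\bL$, $\bB$, $\bR$ are algebraic groups acting algebraically, then $D_\Theta$
and $D_{D(\Theta)}$ are mutually inverse strong quasi-isomorphisms.
\end{theorem}

\begin{proof}
For morphisms $f:T\to W^0$ and $f':T\to\Wp$, write $f\lr f'$ if for all $t\in T$
the bijection $D_{\ko_{T,t}}$ sends the orbit of $f_t$ to that of $f'_t$. Since
these are bijections between sets of orbits, $f\lr f'$ implies
\begin{equation}\label{unique}
h\lr f'\iff h\sim f,\qquad\qquad f\lr h'\iff h'\sim f' .
\end{equation}
Let $\Lambda$ be the family of \emph{all} morphisms $\lambda:U\to\Wp$, with $U$
open in $W^0$, such that $\iota_U\lr\lambda$. By the functoriality of $D_A$, such
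a $\lambda$ lifts $D_\Theta$, and
\begin{equation}\label{pull}
f\lr\lambda\circ f\qquad\text{for every morphism }f:T\to U .
\end{equation}

The domains cover $W^0$. Indeed, let $x\in W^0$. By Lemma \ref{key}, the germ at
$x$ of the identity of $W^0$ is linked over $\ko_{W^0,x}$ to some $w'$, by means
of some $u$, $v$. On a small enough neighbourhood $U$ of $x$, the finitely many
coordinates of $w'$, $u$, $v$ are regular, $\psi_2'$ is surjective and
\eqref{link} holds. Then $w':U\to\Wp$ belongs to $\Lambda$. We now check the
three conditions.

(i) Let $f:gU\to U$ be $x\mapsto g^{-1}x$. We have $f\lr\lambda\circ f$ by
\eqref{pull}, and $\iota_{gU}\sim f$. So $\iota_{gU}\lr\lambda\circ f$ by
\eqref{unique}.

(ii) This is the second equivalence in \eqref{unique}, with $f$ the inclusion of
the common domain.

(iii) On the open subset of $G\times U$ where $gy\in U$, the morphisms
$(g,y)\mapsto gy$ and $(g,y)\mapsto y$ are related by $\sim$. By \eqref{pull} and
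\eqref{unique}, so are their compositions with $\lambda$. Hence
$\lambda(gy)=\gamma_0(g,y)\lambda(y)$ near $(e,x)$, for some morphism $\gamma_0$
to $G'$. As $\gamma_0(e,y)$ fixes $\lambda(y)$, we can take
$\gamma(g,y)=\gamma_0(g,y)\gamma_0(e,y)^{-1}$.

So $\Lambda$ makes $D_\Theta$ a strong quasi-morphism. By symmetry, the family
$\Lambda'$ of all $\lambda':U'\to W^0$ with $\lambda'\lr\iota_{U'}$ does the same
for $D_{D(\Theta)}$.

Let $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$. On $V=\lambda^{-1}(U')$ we
have $\iota_V\lr\lambda$, and also $\lambda'\circ\lambda\lr\lambda$ by the
analogue of \eqref{pull} for $\lambda'$. Hence $\lambda'\circ\lambda\sim\iota_V$
by \eqref{unique}. These open sets $V$ cover $W^0$, so the charts of the
composition are the morphisms $f:U\to W^0$ which satisfy (iii) and $f\sim\iota_U$.
These are also the charts of the identity. The other composition is treated by
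symmetry.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Applications}

\subsection{Correspondence between the quotients}

Theorem \ref{strong} is the statement from which \cite{D} derives its results on
quotients; we do not repeat those deductions. The equations \eqref{link} also give
a more precise comparison, which includes the stabilisers.

\begin{prop}
Under the hypothesis of Theorem \ref{strong}, the quotient stacks $[W^0/G]$ and
$[\Wp/G']$ are isomorphic.
\end{prop}

\begin{proof}
Let $Z$ be the scheme of solutions $(w,w',u,v)$ of \eqref{link} with $w\in W^0$
and $w'\in\Wp$. By \eqref{identity}, $K$ acts on $Z$: it acts on $w$ as usual,
fixes $w'$ and adds $(\beta\psi_2,\alpha)$ to $(u,v)$. Symmetrically $K'$ acts on
$Z$, fixing $w$. The two actions commute, since each translates $(u,v)$ by an
amount that the other leaves unchanged. So $\widetilde G=(K\times K')\rtimes S$
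acts on $Z$.

The proof of Lemma \ref{key} applies over any $k$-algebra for which $\coker i$ is
free, and the element $(g,\beta,\alpha)$ relating two solutions is unique. Thus
$Z\to\Wp$ is a Zariski locally trivial principal $K$-bundle, and likewise
$Z\to W^0$ is a principal $K'$-bundle. These maps are equivariant for
$\widetilde G/K=G'$ and $\widetilde G/K'=G$, so both stacks are isomorphic to
$[Z/\widetilde G]$.
\end{proof}

\subsection{Morphisms of sheaves}

Let $\ku_1$, $\ku_2$, $\kv_1$, $\Gamma$ be coherent sheaves on a projective
variety, and $\kn_2=\Hom(\ku_2,\Gamma)$. Assume that the canonical morphism $j$
gives an exact sequence
\[
0\lra\ku_2\stackrel{j}{\lra}\Gamma\ot\kn_2^*\stackrel{q}{\lra}\kv_2\lra0 ,
\]
that $q$ identifies $\kn_2^*$ with $\Hom(\Gamma,\kv_2)$, and that
$\Ext^1(\kv_2,\kv_1)=\Ext^1(\ku_1,\ku_2)=0$. All this holds in the setting of
\cite[Th.~3.2]{D}. The next statement contains that theorem, and its extension to
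non-injective morphisms mentioned there.

\begin{prop}
Let $0\to N\stackrel{i}{\to}\kn_2^*\stackrel{p}{\to}M\to0$ be exact. For every
morphism $\Phi:\ku_1\oplus\ku_2\to(\Gamma\ot M)\oplus\kv_1$ inducing $p$ there is
a morphism $\Phi':\ku_1\oplus(\Gamma\ot N)\to\kv_2\oplus\kv_1$ inducing $i$, with
$\ker\Phi'\simeq\ker\Phi$ and $\coker\Phi'\simeq\coker\Phi$, and conversely.
\end{prop}

\begin{proof}
Following \eqref{link}, consider the pairs
\[
\Phi=\mat{pv}{pj}{uv-c}{uj},\qquad\Phi'=\mat{qv}{qi}{c}{ui},
\]
where $v:\ku_1\to\Gamma\ot\kn_2^*$, $u:\Gamma\ot\kn_2^*\to\kv_1$ and
$c:\ku_1\to\kv_1$. Every $\Phi$ inducing $p$ has this form, since $p$ splits and
$\Ext^1(\kv_2,\kv_1)=0$. So does every $\Phi'$ inducing $i$, since $i$ splits and
$\Ext^1(\ku_1,\ku_2)=0$. Let
${\mathcal X}=\ku_1\oplus(\Gamma\ot\kn_2^*)\oplus\kv_1$. The morphisms
\[
\begin{aligned}
a(x,y)&=(x,\ vx+jy,\ cx), &\qquad a'(x,\xi,z)&=(q(\xi-vx),\ z-cx),\\
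b(x,n)&=(-x,\ in,\ uin), & b'(x,\xi,z)&=(p\xi,\ u\xi-z)
\end{aligned}
\]
form two short exact sequences $(a,a')$ and $(b,b')$ with middle term
${\mathcal X}$, and $\Phi=b'a$, $\Phi'=a'b$. So both kernels are isomorphic to
$\im a\cap\im b$, and both cokernels to ${\mathcal X}/(\im a+\im b)$.
\end{proof}

\end{document}
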